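\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\parskip 5pt

\title[A Short Proof of Hikami's Formula]{A Short Proof of Hikami's Formula for
  Half-Derivatives of the Andrews--Gordon $q$-Series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hikami generalized Zagier's strange identity to a family of multiple
$q$-series whose Taylor coefficients are values of $L$-functions at
negative integers.
We prove his theorem using only the $q$-Pascal rules, one summation by
parts, and the Bernoulli polynomials.
The proof needs no Bailey pairs, infinite products or asymptotic
estimates, and it applies at every root of unity.
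\end{abstract}

\maketitle

\section{Introduction}

Zagier showed in Ref.~\cite{Zagier} that the series
$X(q)=\sum_{n\geq 0}(1-q)(1-q^2)\cdots(1-q^n)$ has the expansion
\begin{equation}
  \label{Zagier}
  X(\e^{-t})
  =-\frac12\,\e^{t/24}\sum_{n=0}^\infty
  \frac{L(-2n-1,\chi_{12})}{n!}\left(-\frac{t}{24}\right)^n ,
\end{equation}
where $\chi_{12}$ is the primitive Dirichlet character modulo $12$.
In this sense $X(q)$ is a half-derivative of the Dedekind
$\eta$-function.
Hikami~\cite{Hikami} found the analogous formula for the theta functions
which occur in the Andrews--Gordon identity.

Our aim is to give a short and elementary proof of Hikami's formula.
We write
\begin{equation*}
  (x)_n=\prod_{i=0}^{n-1}(1-xq^{i}),
  \qquad
  \qbin{n}{k}=\frac{(q)_n}{(q)_k\,(q)_{n-k}}
  \quad (0\leq k\leq n),
\end{equation*}
and the $q$-binomial coefficient is zero for all other $k$.
For a periodic function $f$ on the integers, $L(s,f)$ is the meromorphic
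continuation of $\sum_{n\geq1}f(n)\,n^{-s}$.

To state the result, we fix integers $m\geq1$ and $0\leq a\leq m-1$, and
abbreviate
\begin{equation*}
  M=2m+1,\qquad c=2m-2a-1 .
\end{equation*}
Hikami's series is
\begin{equation}
  \label{define_X}
  X_m^{(a)}(q)
  =\sum_{k_1,\dots,k_m=0}^\infty
  (q)_{k_m}\,
  q^{k_1^2+\dots+k_{m-1}^2+k_{a+1}+\dots+k_{m-1}}
  \prod_{i=1}^{m-1}\qbin{k_{i+1}+\delta_{i,a}}{k_i},
\end{equation}
and the function $\chi=\chi_{8m+4}^{(a)}$, of period $4M=8m+4$, is given by
\begin{equation*}
  \begin{array}{c|ccccc}
    n \bmod 4M & c & 2M-c & 2M+c & 4M-c & \text{others}\\
    \hline
    \chi(n) & 1 & -1 & -1 & 1 & 0
  \end{array}
\end{equation*}
When $q=\e^{-t}$, the product $(q)_n$ is divisible by $t^n$.
Thus $X_m^{(a)}(\e^{-t})$ is a formal power series in $t$, and the
theorem computes its coefficients.

\begin{theorem}[{\cite[Theorem 2]{Hikami}}]
  \label{thm:main}
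  We have
  \begin{equation}
    \label{main}
    X_m^{(a)}(\e^{-t})
    =\e^{\frac{c^2t}{8M}}
    \sum_{n=0}^\infty\frac{T_m^{(a)}(n)}{n!}
    \left(\frac{t}{8M}\right)^n ,
  \end{equation}
  where
  \begin{equation}
    \label{define_T}
    T_m^{(a)}(n)
    =\frac{(-1)^{n+1}}{2}\,L(-2n-1,\chi)
    =(-1)^n\,2^{4n}\,\frac{M^{2n+1}}{n+1}
    \sum_{r=1}^{4M}\chi(r)\,B_{2n+2}\left(\frac{r}{4M}\right)
  \end{equation}
  and $B_k(y)$ is the $k$-th Bernoulli polynomial.
\end{theorem}

For $m=1$ this is eq.~\eqref{Zagier}, and for $m=2$ it is the
Rogers--Ramanujan case~\cite[Theorem 1]{Hikami}.
The same argument gives the expansion at any root of unity, which is the
form of the identity stated in Ref.~\cite{Lovejoy}.
Observe that $\chi$ is supported on the numbers $n=2Mj\pm c$, and that for
these $(n^2-c^2)/(8M)=j(Mj\pm c)/2$ is an integer.

\begin{theorem}
  \label{thm:root}
  Let $\omega$ be a root of unity, and put
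  $\chi_\omega(n)=\chi(n)\,\omega^{(n^2-c^2)/(8M)}$.
  Then $\chi_\omega$ is periodic with mean value zero, and in
  $\mathbb{C}[[t]]$ we have
  \begin{equation}
    \label{root}
    X_m^{(a)}(\omega\e^{-t})
    =-\frac12\,\e^{\frac{c^2t}{8M}}
    \sum_{n=0}^\infty\frac{L(-2n-1,\chi_\omega)}{n!}
    \left(-\frac{t}{8M}\right)^n .
  \end{equation}
  This series is also the asymptotic expansion, for $q=\omega\e^{-t}$
  and $t\searrow0$, of the half-derivative
  \begin{equation}
    \label{half}
    -\frac12\sum_{n=1}^\infty n\,\chi(n)\,q^{\frac{n^2-c^2}{8M}} .
  \end{equation}
\end{theorem}

We know of two earlier proofs which cover all $a$.
Both follow Zagier in inserting a variable $x$ into the series and
differentiating the resulting function $H(x)$ at $x=1$, and so does ours.
In Ref.~\cite{Hikami} a difference equation for $H(x)$ is obtained by
elimination from a system of difference equations in $m+1$ variables.
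Lovejoy~\cite{Lovejoy} shortened this part: he evaluates $H(x)$ by the
Bailey lemma, starting from a Bailey pair of Slater and using a further
transformation of Bailey pairs developed for the purpose.
Both authors work with $|q|<1$, where the series~\eqref{define_X}
diverges.
They therefore subtract infinite products to reach a ``sum of tails''
identity, which involves a variant of the Andrews--Gordon identity, and
then pass to asymptotic expansions.

We simplify both halves of this argument.
First, the difference equation comes from a recurrence for polynomials
(Lemma~\ref{lem:rec}).
This recurrence can be read off from the equation at which the
elimination in Ref.~\cite{Hikami} ends; our point is that it has a direct
proof of a few lines, by induction on $m$.
Second, we use the difference equation in a ring of formal power series
in $t$, where the series~\eqref{define_X} converges as it stands.
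There it turns into the equation which characterizes the Bernoulli
polynomials, so the sum of tails and the asymptotic analysis are not
needed.
The second step is related to the ``color zero'' method of knot
theory~\cite{HuynhLe,Park,Chicharro}.
The closest of these works is that of Chicharro Gordo~\cite{Chicharro},
who derives strange identities for all positive torus knots from Habiro's
cyclotomic expansion and the Rosso--Jones formula.
The $(2,2m+1)$-torus knot corresponds to our $a=0$.

The proof of Theorem~\ref{thm:main} uses only the following textbook
facts (see Refs.~\cite[Chap.~3]{Andrews} and~\cite[Chap.~12]{Apostol}).
\begin{itemize}
\item The $q$-Pascal rules:
  \begin{subequations}
    \begin{align}
      \qbin{n+1}{k}
      &=q^k\qbin{n}{k}+\qbin{n}{k-1}
      \label{Pascal_1}\\
      &=\qbin{n}{k}+q^{n+1-k}\qbin{n}{k-1}.
      \label{Pascal_2}
    \end{align}
  \end{subequations}
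\item The difference and the derivative of a Bernoulli polynomial:
  \begin{equation}
    \label{Bernoulli}
    B_{k+1}(y+1)-B_{k+1}(y)=(k+1)\,y^k,
    \qquad
    B_{k+1}'(y)=(k+1)\,B_k(y).
  \end{equation}
\item The $L$-values of a function $f$ of period $p$, for integers $k\geq1$:
  \begin{equation}
    \label{L_value}
    L(1-k,f)=-\frac{p^{k-1}}{k}\sum_{r=1}^{p}f(r)\,
    B_k\left(\frac rp\right).
  \end{equation}
  This restates the formula $\zeta(1-k,y)=-B_k(y)/k$ for the Hurwitz zeta
  function, and it gives the second equality in eq.~\eqref{define_T}.
\end{itemize}

Theorems~\ref{thm:main} and~\ref{thm:root} are proved in
Sections~\ref{sec:main} and~\ref{sec:root} respectively.
Section~\ref{sec:knot} explains the connection with the knot invariant.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

For $n\geq0$ we define a polynomial in $z$ and $q$ by
\begin{equation*}
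  P_n(z)=P_n^{(m,a)}(z)
  =\sum_{k_1,\dots,k_{m-1}\geq0}
  q^{k_{a+1}+\dots+k_{m-1}}
  \prod_{i=1}^{m-1}q^{k_i^2}z^{k_i}\qbin{k_{i+1}+\delta_{i,a}}{k_i},
  \qquad k_m=n .
\end{equation*}
Thus $P_n^{(1,0)}(z)=1$, and $X_m^{(a)}(q)=\sum_{n\geq0}(q)_n\,P_n(1)$.

\begin{lemma}
  \label{lem:rec}
  For all $n\geq0$,
  \begin{align}
    (1-qz)\,P_0(z)&=1-(qz)^{a+1},
    \label{initial}\\
    (1-q^{n+2}z)\,P_{n+1}(z)-P_n(z)&=-q^{n+2m-a}z^m\,P_n(q^2z).
    \label{rec}
  \end{align}
\end{lemma}

\begin{proof}
  Both identities are clear for $m=1$.
  Let $m\geq2$, and assume them for $m-1$.

  Suppose first that $a\leq m-2$, and put $Q_k=P_k^{(m-1,a)}$.
  By definition,
  \begin{equation}
    \label{chain}
    P_n(z)=\sum_{k\geq0}\qbin{n}{k}q^{k^2+k}z^k\,Q_k(z).
  \end{equation}
  In particular $P_0=Q_0$, which gives eq.~\eqref{initial}.
  Applying eqs.~\eqref{Pascal_1} and~\eqref{Pascal_2} to the sum for
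  $P_{n+1}$, we find respectively
  \begin{align*}
    P_{n+1}(z)
    &=\sum_{k\geq0}\qbin{n}{k}q^{k^2+2k}z^k
    \bigl(Q_k(z)+q^{k+2}z\,Q_{k+1}(z)\bigr),\\
    P_{n+1}(z)-P_n(z)
    &=q^{n+2}z\sum_{k\geq0}\qbin{n}{k}q^{k^2+2k}z^k\,Q_{k+1}(z).
  \end{align*}
  Hence the left side of eq.~\eqref{rec} equals
  \begin{equation*}
    q^{n+2}z\sum_{k\geq0}\qbin{n}{k}q^{k^2+2k}z^k
    \Bigl\{(1-q^{k+2}z)\,Q_{k+1}(z)-Q_k(z)\Bigr\}.
  \end{equation*}
  By the induction hypothesis the expression in braces is
  $-q^{k+2m-2-a}z^{m-1}Q_k(q^2z)$.
  Eq.~\eqref{chain} at $q^2z$ then gives the right side of
  eq.~\eqref{rec}.

  Now let $a=m-1$.
  By definition $P_n(z)=R_{n+1}(z/q)$, where $R_j=P_j^{(m,0)}$.
  We have just proved eq.~\eqref{rec} for $R_j$, and at $z/q$ it reads
  \begin{equation*}
    (1-q^{j+1}z)\,R_{j+1}(z/q)-R_j(z/q)=-q^{j+m}z^m\,R_j(qz).
  \end{equation*}
  For $j=0$ this is eq.~\eqref{initial}, because $R_0=1$.
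  For $j=n+1$ it is eq.~\eqref{rec}.
\end{proof}

From now on $q$ and $x$ are elements of $\mathbb{C}[u][[t]]$, the ring of
formal power series in $t$ whose coefficients are polynomials in $u$.
Convergence is $t$-adic, so a series converges as soon as its terms tend
to zero.
Hikami's function is
\begin{equation}
  \label{define_H}
  H(x)=(1-x)\sum_{n=0}^\infty(qx)_n\,x^n\,P_n(x^2).
\end{equation}

\begin{prop}
  \label{prop:H}
  If $(qx)_n\to0$ as $n\to\infty$, then
  \begin{equation}
    \label{difference_H}
    H(x)+q^{2m-a}x^{M}H(qx)=1-q^{a+1}x^{2a+2},
  \end{equation}
  where $H(qx)=\sum_{n\geq0}(qx)_{n+1}(qx)^nP_n(q^2x^2)$.
\end{prop}

\begin{proof}
  The terms $w_n=(qx)_n\,x^n$ tend to zero and satisfy
  $(1-x)\,w_n=(1-q^{n+1}x^2)\,w_n-w_{n+1}$.
  Summing by parts and using Lemma~\ref{lem:rec}, we get
  \begin{align*}
    H(x)
    &=(1-qx^2)\,P_0(x^2)
    +\sum_{n=0}^\infty w_{n+1}
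    \Bigl\{(1-q^{n+2}x^2)\,P_{n+1}(x^2)-P_n(x^2)\Bigr\}\\
    &=1-(qx^2)^{a+1}
    -q^{2m-a}x^{2m}\sum_{n=0}^\infty q^n\,w_{n+1}\,P_n(q^2x^2).
  \end{align*}
  The last sum is $x\,H(qx)$.
\end{proof}

The $L$-values enter through the following standard property of the
Bernoulli polynomials.

\begin{lemma}
  \label{lem:Bernoulli}
  Let $f$ have period $p$, and let $k\geq1$.
  If a polynomial $g$ satisfies
  \begin{equation*}
    g(u)-g(u+p)=\sum_{r=1}^pf(r)\,(u+r)^k,
  \end{equation*}
  then $g'(0)=k\,L(1-k,f)$.
\end{lemma}

\begin{proof}
  By eq.~\eqref{Bernoulli} the polynomial
  $g(u)+\frac{p^k}{k+1}\sum_{r=1}^pf(r)\,B_{k+1}\bigl(\frac{u+r}{p}\bigr)$
  has period $p$, so it is constant.
  Differentiate it at $u=0$ and use eq.~\eqref{L_value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We take $q=\e^{-t}$ and set
  \begin{equation}
    \label{define_G}
    x=\e^{-\frac{tu}{2M}},
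    \qquad
    \gamma(u)=\e^{-\frac{tu^2}{8M}},
    \qquad
    G(u)=\gamma(u+c)\,H(x).
  \end{equation}
  Prop.~\ref{prop:H} applies, since $t^n$ divides $(qx)_n$.
  Shifting $u$, differentiating in $u$ and setting $u=0$ act on each
  coefficient of $t$ separately, so they may be performed term by term
  in eq.~\eqref{define_H}.

  The shift $u\to u+2M$ sends $x$ to $qx$.
  As $M+c=2(2m-a)$ and $M-c=2(a+1)$, expanding the squares gives
  \begin{equation*}
    \frac{\gamma(u+2M+c)}{\gamma(u+c)}=q^{2m-a}x^M,
    \qquad
    \frac{\gamma(u+2M-c)}{\gamma(u+c)}=q^{a+1}x^{2a+2}.
  \end{equation*}
  Therefore eq.~\eqref{difference_H}, multiplied by $\gamma(u+c)$, becomes
  \begin{equation*}
    G(u)+G(u+2M)=\gamma(u+c)-\gamma(u+2M-c).
  \end{equation*}
  Subtracting the same equation at $u+2M$, we obtain
  \begin{equation}
    \label{difference_G}
    G(u)-G(u+p)=\sum_{r=1}^{p}f(r)\,\gamma(u+r)
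  \end{equation}
  with $p=4M$ and $f=\chi$.

  Write $G(u)=\sum_{n\geq0}\frac{g_n(u)}{n!}\left(-\frac{t}{8M}\right)^n$
  with polynomials $g_n$.
  Here $g_0=0$, because $t$ divides $1-x$.
  For $n\geq1$, eq.~\eqref{difference_G} says that $g_n$ satisfies the
  hypothesis of Lemma~\ref{lem:Bernoulli} with $k=2n$, so
  $g_n'(0)=2n\,L(1-2n,f)$.
  On the other hand, the factor $1-x$ in eq.~\eqref{define_H} vanishes at
  $u=0$ with derivative $t/(2M)$, and the sum which it multiplies reduces
  there to $X_m^{(a)}(q)$.
  Hence
  \begin{equation}
    \label{final}
    \frac{t}{2M}\,\e^{-\frac{c^2t}{8M}}\,X_m^{(a)}(q)
    =G'(0)
    =2\sum_{n=0}^\infty\frac{L(-2n-1,f)}{n!}
    \left(-\frac{t}{8M}\right)^{n+1}.
  \end{equation}
  Cancelling $t/(2M)$ gives eq.~\eqref{main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:root}}
\label{sec:root}

Let $\omega^N=1$ with $N\geq1$, and put $p=4MN$.
The function $\chi_\omega$ has period $p$, because
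\begin{equation}
  \label{period}
  \frac{(r+p)^2-r^2}{8M}=N\,(r+2MN).
\end{equation}
We now take $q=\omega\e^{-t}$, and keep the definitions~\eqref{define_G}.
The only change in the proof is that the difference equation is used
$2N$ times instead of twice.

\begin{proof}[Proof of eq.~\eqref{root}]
  Among any $N$ consecutive factors $1-q^ix$, at least one is divisible
  by $t$.
  So Prop.~\ref{prop:H} applies at $x,qx,q^2x,\dots$.
  For $r\equiv\pm c\pmod{2M}$ let
  $\theta_r(x)=q^{(r^2-c^2)/(8M)}x^{(r-c)/2}$.
  We claim that for $j\geq1$
  \begin{equation}
    \label{iterate}
    H(x)-(-1)^j\,\theta_{c+2Mj}(x)\,H(q^jx)
    =\sum_{r=1}^{2Mj}\chi(r)\,\theta_r(x).
  \end{equation}
  The case $j=1$ is eq.~\eqref{difference_H}.
  To pass from $j$ to $j+1$, insert eq.~\eqref{iterate} at $qx$ into
  eq.~\eqref{difference_H}, and use
  $q^{2m-a}x^M\theta_r(qx)=\theta_{r+2M}(x)$ and $\chi(r+2M)=-\chi(r)$.

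  Take $j=2N$ and multiply by $\gamma(u+c)$.
  The shift $u\to u+p$ sends $x$ to $q^{2N}x$, and
  \begin{equation*}
    \gamma(u+c)\,\theta_r(x)=\omega^{\frac{r^2-c^2}{8M}}\,\gamma(u+r).
  \end{equation*}
  For $r=c+p$ the power of $\omega$ is $1$, by eq.~\eqref{period}.
  We thus obtain eq.~\eqref{difference_G} with $f=\chi_\omega$.
  As before it implies eq.~\eqref{final}, which is now eq.~\eqref{root}.
  Since $g_0=0$, the constant term in $t$ of eq.~\eqref{difference_G}
  also shows that $\sum_{r=1}^p\chi_\omega(r)=0$.
\end{proof}

\begin{proof}[Proof of the last assertion]
  For a Schwartz function $\phi$ and $0<\alpha\leq1$, the
  Euler--Maclaurin formula (see Ref.~\cite{ZagierMellin}) states that, as
  $h\searrow0$,
  \begin{equation*}
    \sum_{j=0}^\infty\phi\bigl((j+\alpha)h\bigr)
    \sim\frac1h\int_0^\infty\phi(y)\,\mathrm{d}y
    -\sum_{k=0}^\infty\frac{B_{k+1}(\alpha)}{(k+1)!}\,\phi^{(k)}(0)\,h^k .
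  \end{equation*}
  Take $\phi(y)=y\,\e^{-y^2}$, $h=p\sqrt{\tau}$ and $\alpha=r/p$, multiply
  by $\chi_\omega(r)/\sqrt\tau$, and sum over $1\leq r\leq p$.
  The integrals cancel because $\chi_\omega$ has mean value zero, and
  eq.~\eqref{L_value} gives
  \begin{equation*}
    \sum_{n=1}^\infty n\,\chi_\omega(n)\,\e^{-n^2\tau}
    \sim\sum_{n=0}^\infty\frac{L(-2n-1,\chi_\omega)}{n!}\,(-\tau)^n .
  \end{equation*}
  Put $\tau=t/(8M)$ and multiply by $-\frac12\e^{c^2\tau}$.
  The left side becomes the series~\eqref{half}, and the right side
  becomes that of eq.~\eqref{root}.
\end{proof}

\section{Relation to the Knot Invariant}
\label{sec:knot}

No knot theory was used above, but for $a=0$ it explains the variable
$u$.
By Ref.~\cite{HikamiJones}, the $\ell$-colored Jones polynomial of the
$(2,2m+1)$-torus knot is
\begin{equation*}
  q^{m(1-\ell)}\,\frac{H(q^{-\ell})}{1-q^{-\ell}} .
\end{equation*}
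In Section~\ref{sec:main} the color is therefore $\ell=-u/(2M)$, and the
derivative at $u=0$ evaluates this invariant at color zero.
The Taylor coefficients of a colored Jones polynomial at $q=1$ are known
to be polynomials in the color~\cite{MelvinMorton}, and the description
of Kashaev's invariant as the value at color zero is due to Huynh and
L\^e~\cite{HuynhLe}.
Strange identities from this point of view were obtained by
Park~\cite{Park} at $q=1$ for positive braid knots, and in
Ref.~\cite{Chicharro} at all roots of unity for positive torus knots.
In our setting the polynomiality is visible in eq.~\eqref{define_H}, and
Lemma~\ref{lem:rec} takes the place of the topological input for every
$a$.

Finally, the constant term of eq.~\eqref{root} is
\begin{equation*}
  X_m^{(a)}(\omega)
  =MN\sum_{r=1}^{4MN}\chi(r)\,\omega^{\frac{r^2-c^2}{8M}}\,
  B_2\left(\frac{r}{4MN}\right)
  \qquad(\omega^N=1),
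\end{equation*}
and by Theorem~\ref{thm:root} this is the radial limit of the
series~\eqref{half} at $\omega$.
That is the fact from which the nearly modular property of $X_m^{(a)}$ is
derived in Ref.~\cite[Section 4]{Hikami}.

\end{document}
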